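# Stability of tangent bundles of Fano manifolds of large index: a short proof.

Claude

*Autonomous unpublished manuscript*

## Introduction

The tangent bundle of a Kähler–Einstein Fano manifold is polystable. This suggested that $T_X$ might be stable for every Fano manifold $X$ with $b_2(X)=1$. Kanemitsu [Ka] has found counterexamples, but stability holds for index 1 by Reid [Re], and for large index and in dimension 4 by Peternell and Wiśniewski [PW]. The purpose of this note is a short proof of the latter theorem.

The proof in [PW] uses theorems of Fujita, Wilson and Wahl. It then runs through Mukai's list of manifolds of coindex 3, computing cohomology on complete intersections, cyclic coverings, Grassmannians and the spinor tenfold. Later Hwang [Hw1] obtained stability in dimension 5 and semistability in dimension 6 by means of minimal rational curves. The same method, combined with Zak's theorem on tangencies, gives stability for index $>(\dim X+1)/2$ when the generator of $\operatorname{Pic}X$ is very ample; see [HM], [Hw2].

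We take from these papers the idea of restricting a destabilizing sheaf to minimal rational curves and projecting their tangent directions away from it. What we add is a reduction to the following two statements, and a direct proof of each in Section 1.

**Theorem 1.** *Let $X$ be a Fano $n$-fold with $b_2(X)=1$. Let $\mathcal F$ be a foliation of rank $m$, $0<m<n$, which restricts to $\mathcal O(1)^m$ on a general minimal rational curve $C$. Then $-K_X\cdot C=n+1$.*

**Theorem 2.** *Let $K$ be a smooth closed subvariety of pure dimension in a projective space. Let $\Lambda$ be a linear subspace of dimension $\ge2$ containing no component of $K$. Assume that the general tangent space of each component contains a hyperplane of $\Lambda$. Then $K$ is irreducible and lies in the span of $\Lambda$ and one general tangent space.*

In Section 2 we deduce the main result of [PW], which is also Theorem 3 there.

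**Theorem 3.** *Let $X$ be a Fano $n$-fold of index $r$ with $b_2(X)=1$. Then $T_X$ is stable in each of the following cases:*

1. *$r\ge n-1$;*
2. *$r=n-2$ and $X$ satisfies the condition (ES) on smooth linear sections, recalled in Section 2;*
3. *$n=4$.*

The statements of Theorems 1 and 2 also follow from deeper known results. Theorem 1 follows from [ADK, Prop. 2.7], which rests on the structure theory of linear varieties of minimal rational tangents. Theorem 2 is essentially a case of Zak's theorem [Za]. We use neither. Our proof of Theorem 1 deforms a curve along the foliation, a technique due to Miyaoka [Mi], and finds a point common to the closures of the general leaves. Such points were found and exploited in [AD] and [Fi] by other means, under hypotheses on the singularities.

No classification list and no cohomology of homogeneous spaces is needed. We quote one result on Fano threefolds, the base point freeness (0.2), and only for case (2) with $n\ge6$. The auxiliary theorems of [PW] on divisors and cyclic coverings are neither used nor reproved.

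## 0. Preliminaries

Throughout, $X$ is a complex Fano $n$-fold with $b_2(X)=1$, $H$ is the ample generator of $\operatorname{Pic}X$, and $-K_X=rH$. First Chern classes are regarded as integers, and $\mu=c_1/\operatorname{rk}$. Thus $T_X$ is stable if $\mu(\mathcal F)<r/n$ for all subsheaves with $0<\operatorname{rk}\mathcal F<n$. By $\mathbf P(V)$ we denote the space of lines in $V$.

A *foliation* is a saturated subsheaf $\mathcal F\subset T_X$ closed under the Lie bracket. If its rank is $m$, its singular set $\Sigma$ is the zero set of $\det\mathcal F\to\Lambda^mT_X$. This set has codimension $\ge2$, and $\mathcal F$ is a subbundle outside it.

A nonconstant map $f:\mathbf P^1\to X$ is *free* if $f^*T_X$ is globally generated. Free curves exist by Mori's theorem. Let $d$ be their least $H$-degree, and fix a component $M$ of $\operatorname{Hom}(\mathbf P^1,X)$ containing a free curve of degree $d$. Its members are our *minimal rational curves*. Write $\mathbf P^1=\mathbf C\cup\{\infty\}$ and put
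$$M_x=\{f\in M: f(\infty)=x\},\qquad p=rd-2 .$$
The following facts are standard; see [Ko, II.1–II.3, IV.2.9].

**Lemma 0.1.**

*(a) A general $f\in M$ avoids any given closed subset of codimension $\ge 2$, and*
$$f^*T_X=\mathcal O(2)\oplus\mathcal O(1)^p\oplus\mathcal O^{\,n-1-p},$$
*the first summand being $T_{\mathbf P^1}$.*

*(b) Let $x$ be general. Then all members of $M_x$ are free, and $M_x$ is smooth with tangent spaces $H^0(f^*T_X(-\infty))$. The substitutions $z\mapsto az+c$, $a\neq0$, make $M_x$ a principal bundle over a smooth projective variety $K_x$ of pure dimension $p$, possibly disconnected.*

Since $M$ is irreducible, for general $x$ a general member of any component of $M_x$ is general in $M$.

**Theorem 0.2.** (Iskovskikh, Shokurov; [Is], [Sh], see [IP, §2.4]) *If $Y$ is a smooth Fano threefold with $\operatorname{Pic}Y=\mathbf Z\cdot K_Y$, then $|-K_Y|$ has no base points.*

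## 1. Common points of leaves and projections from a linear space.

We begin with Theorem 1. Since $rd\le n+1$ by (0.1.a), it takes the following form.

**Theorem 1.1.** *Let $\mathcal F$ be a foliation of rank $m$, $0<m<n$, such that $f^*\mathcal F\simeq\mathcal O(1)^m$ for general $f\in M$. Then $rd\ge n+1$.*

The model to keep in mind is the family of $m$-planes in $\mathbf P^n$ containing a fixed $(m-1)$-plane.

**Proof.** *Step 1. Moving a curve along the leaves.* Fix a general point $x\notin\Sigma$. For $f\in M_x$, let $\mathcal F_f\subset f^*T_X$ be the subbundle which agrees with $f^*\mathcal F$ outside $f^{-1}(\Sigma)$. The map $f^*\det\mathcal F\to\det\mathcal F_f$ vanishes exactly on $f^{-1}(\Sigma)$. Hence
$$\deg\mathcal F_f\ge m,\quad\text{with equality if and only if $f$ avoids }\Sigma. \tag{1}$$

Let $\pi:(X,x)\to(\mathbf C^{n-m},0)$ be a germ of submersion defining $\mathcal F$. Let $J(f)$ be the jet of order $rd$ of $\pi\circ f$ at $\infty$. It is polynomial in the jet of $f$, so $J$ is a morphism from $M_x$ to an affine space. Its differential sends $\sigma\in H^0(f^*T_X(-\infty))$ to the jet of the image of $\sigma$ in $f^*T_X/\mathcal F_f$. This bundle is globally generated of degree $\le rd$, so a section with zero jet of order $rd$ is zero. Therefore
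$$\ker dJ_f=H^0(\mathcal F_f(-\infty))\qquad\text{for all } f\in M_x .$$

Take $f_0\in M_x$ general, and let $Z$ be the connected component through $f_0$ of the fibre of $J$. By generic smoothness $Z$ is smooth, with the above kernels as tangent spaces. At $f_0$ we find $\dim Z=m$. Riemann–Roch then gives, for every $f\in Z$,
$$m=h^0(\mathcal F_f(-\infty))\ge\deg\mathcal F_f .$$
By (1), *every curve in $Z$ avoids $\Sigma$.*

For $z\in\mathbf C$, let $L_z$ be the closure of $\{f(z):f\in Z\}$. The differential of $f\mapsto f(z)$ takes values in $\mathcal F$, and at $f_0$ it is an isomorphism onto the fibre of $\mathcal F$. So $L_z$ is an irreducible $m$-dimensional variety tangent to $\mathcal F$, and $L_z\setminus\Sigma$ is the leaf through $f_0(z)$.

The curve $f_0$ is not contained in a leaf, because $\operatorname{Hom}(\mathcal O(2),\mathcal O(1)^m)=0$. Distinct leaves are disjoint, so
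$$\text{a point lying on $L_z$ for all but finitely many $z$ belongs to }\Sigma. \tag{2}$$

*Step 2. The set $L_z\cap\Sigma$ is nonempty and independent of $z$, and each of its points lies on a curve from $M_x$.*

Consider a sequence $f_j\in Z$ with no convergent subsequence. As $Z$ is closed in $M_x$, it has none in $M_x$ either. Since $K_x$ is compact, after passing to a subsequence we can write
$$f_j(z)=g_j(a_jz+c_j),\qquad g_j\to g\in M_x .$$

Suppose that $(a_j,c_j)$ is unbounded. Then, along a subsequence, $a_jz+c_j\to\infty$ for all $z$ with at most one exception. For these $z$ we get $f_j(z)\to x$, so $x\in L_z$. This contradicts (2).

We may therefore assume $(a_j,c_j)\to(a,c)$, and $a=0$ because $f_j$ does not converge. Thus
$$f_j(z)\to g(c)\qquad\text{for every }z\in\mathbf C .$$
The point $g(c)$ lies on all the $L_z$, and so in $\Sigma$ by (2).

Such sequences exist. Indeed, the map $Z\times\mathbf P^1\to X$ contracts $Z\times\{\infty\}$ but not $Z\times\{0\}$, so $Z$ is not compact by the rigidity lemma. Hence $L_z\cap\Sigma\ne\emptyset$.

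Moreover, any $b\in L_z\cap\Sigma$ is a limit of points $f_j(z)$ with $f_j\in Z$. This sequence has no convergent subsequence, since the curves in $Z$ avoid $\Sigma$. So $b$ is a point $g(c)$ as above, which proves the claim.

*Step 3. A common point.* The two steps apply to a dense open subset of $M_x$ for every general $x$. Since the Chow variety has only countably many components, it follows that the closures $L(y)$ of the leaves through general points $y$ form an algebraic family; cf. [AD, Lemma 3.2]. So $y\mapsto (L(y)\cap\Sigma)_{\rm red}$ defines a rational map $\psi$ from $X$ to a component of its Hilbert scheme.

Choose $f_0$ as above, avoiding the indeterminacy locus of $\psi$. By Step 2, $\psi$ is constant along $f_0$. If $\psi$ were nonconstant, a general hyperplane section of its image would give a nonzero effective divisor disjoint from $f_0(\mathbf P^1)$. This is impossible, as $b_2(X)=1$. Thus $L(y)\cap\Sigma$ is the same nonempty set for all general $y$. Fix a point $b$ in it.

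By Step 2, for general $x$ there is $g\in M$ with $g(0)=b$ and $g(\infty)=x$. In other words, evaluation at $\infty$ is dominant on $\{g\in M: g(0)=b\}$. By generic smoothness, for some such $g$ the sections of $g^*T_X$ vanishing at $0$ generate the fibre at $\infty$. All summands of $g^*T_X$ then have degree $\ge1$, and one has degree $\ge 2$ because $dg\neq0$. Hence $rd\ge n+1$. ∎

We state Theorem 2 in terms of cones. For a smooth $K\subset\mathbf P(V)$, let $\hat K\subset V$ be its affine cone and $T_\alpha\subset V$ the tangent space of $\hat K$ at $\alpha\ne0$.

**Theorem 1.2.** *Let $K\subset\mathbf P(V)$ be smooth, closed and of pure dimension $p$. Let $W\subset V$ be a subspace of dimension $m\ge3$. Assume that a general point $\alpha$ of each component of $\hat K$ satisfies*
$$\alpha\notin W,\qquad\dim(W\cap T_\alpha)\ge m-1 .$$
*Then $K$ is irreducible, and for general $\alpha$ the space $W+T_\alpha$ is the linear span of $W\cup\hat K$.*

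**Proof.** Let $q:V\to V/W$ be the projection. By generic smoothness, the fibre of $q|_{\hat K}$ has dimension $\ge m-1$ at a general point $\alpha$. Let $S_\alpha\subset K$ be the closure of the image of its component through $\alpha$. Then $S_\alpha$ has dimension $\ge m-1$ and lies in $\mathbf P(W+\mathbf C\alpha)$. So it meets the hyperplane $\mathbf P(W)\simeq\mathbf P^{m-1}$ in dimension $\ge m-2$.

Since $m\ge3$, *any two of the $S_\alpha$ meet in a point of $\mathbf P(W)$.* Thus $K$ is connected, hence irreducible.

Let $Y$ be the closure of $q(\hat K)$. It is an irreducible cone, with tangent space $(W+T_\alpha)/W$ at a general point $q(\alpha)$. It suffices to prove that $Y$ is linear.

*Case 1: $W\subset\hat K$.* Take $\alpha,\alpha'$ general and a point $[b]\in S_\alpha\cap S_{\alpha'}\cap\mathbf P(W)$. For an arc $\gamma$ in $\hat K$ with $\gamma(0)=b$ we have $q(\gamma'(0))=\lim q(\gamma(s))/s\in Y$. Hence $q(T_b)\subset Y$.

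Since $[b]\in S_\alpha$, there are points $w_j+t_j\alpha\in\hat K$ with $w_j\in W$, $w_j\to b$ and $0\ne t_j\to0$. The $w_j$ also lie in $\hat K$. So $\alpha$ is the direction of secants whose two ends tend to the smooth point $b$, and therefore $\alpha\in T_b$. Likewise $\alpha'\in T_b$. Thus $Y$ contains the span of two general points of $Y$, and is linear.

*Case 2: $W\not\subset\hat K$.* Now $W\not\subset T_\alpha$ for general $\alpha$, as otherwise $S_\alpha=\mathbf P(W+\mathbf C\alpha)$ would contain $\mathbf P(W)$. For a general 2-dimensional subspace $W'\subset W$, the set $K\cap\mathbf P(W')$ is therefore finite, and $W'+T_\alpha=W+T_\alpha$ for general $\alpha$. So we may replace $W$ by $W'$, and redefine $q$, $Y$ and $S_\alpha$ accordingly.

Then $\dim Y=p$, and the $S_\alpha$ are plane curves, each meeting the finite set $K\cap\mathbf P(W')$. As $Y$ is irreducible, one point $[b]$ of this set has the following property: over a general line of the cone $Y$ there is such a curve through $[b]$.

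Let $\Pi\subset V/W'$ be a general subspace of codimension $p-1$. It meets $Y$ in $\deg Y$ distinct general lines. So $K\cap\mathbf P(q^{-1}\Pi)$ contains $\deg Y$ distinct curves through $[b]$. On the other hand $\dim q(T_b)\ge p-1$, so $\Pi$ is transversal to $q(T_b)$, and the same intersection is a smooth curve near $[b]$. Hence $\deg Y=1$. ∎

## 2. Stability of the tangent bundle for large index and in dimension 4.

Suppose that $T_X$ is not stable. Then the largest slope of a nonzero subsheaf of $T_X$ is attained by a saturated subsheaf $\mathcal F$ of rank $m$ with $0<m<n$. We fix it and put $\mathcal Q=T_X/\mathcal F$. By maximality,
$$\mu(\mathcal F)\ge \frac rn,\qquad\text{and}\qquad\mu(\mathcal G)\le\mu(\mathcal F)\ \text{ for all }0\ne\mathcal G\subset\mathcal Q. \tag{3}$$
The first lemma collects known arguments; see [Mi] for (a), [Re] for (b), and [Hw1] for (c).

**Lemma 2.1.**

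*(a) $\mathcal F$ is a foliation.*

*(b) $c_1(\mathcal Q)>0$. In particular $r\ge2$.*

*(c) A general $f\in M$ is not tangent to $\mathcal F$. All summands of $f^*\mathcal F$ have degree $\le1$, and at most $p$ of them have degree $1$.*

**Proof.** (a) The bracket induces an $\mathcal O_X$-linear map $\Lambda^2\mathcal F/\text{torsion}\to\mathcal Q$. For $m=1$ the source is zero. Otherwise it is semistable of slope $2\mu(\mathcal F)>\mu(\mathcal F)$, since exterior powers preserve semistability [Mr, 2.6.1]. So the map vanishes by (3).

(b) For general $f$, the bundle $f^*\mathcal Q$ is a quotient of $f^*T_X$, so $c_1(\mathcal Q)\ge0$. Equality would give an inclusion $\mathcal O_X=\det\mathcal Q^*\subset\Omega_X^{n-m}$. But $h^0(\Omega_X^{n-m})=h^{n-m}(\mathcal O_X)=0$. Finally, $r=c_1(\mathcal F)+c_1(\mathcal Q)$ is a sum of two positive integers.

(c) If $f$ were tangent to $\mathcal F$, Bott's connection, given by the Lie bracket with sections of $\mathcal F$, would induce a holomorphic connection on $f^*\mathcal Q$. Then $\deg f^*\mathcal Q=0$, contrary to (b). So $f^*\mathcal F$ injects into $f^*T_X/T_{\mathbf P^1}=\mathcal O(1)^p\oplus\mathcal O^{\,n-1-p}$. ∎

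**Proposition 2.2.** *If $T_X$ is not stable, then $2\le r\le n-2$. If moreover $r=n-2$, then $n\ge6$, $d=1$, $m\ge3$, and*
$$f^*\mathcal F\simeq\mathcal O(1)^{m-1}\oplus\mathcal O\qquad\text{for general }f\in M.$$

**Proof.** Put $k=\deg f^*\mathcal F=d\,c_1(\mathcal F)$. By (3) and (2.1.c),
$$\frac{rd}{n}\le\frac km\le1 .$$
If $k=m$, then $f^*\mathcal F=\mathcal O(1)^m$ and $rd\le n$, contradicting (1.1). Hence $rd/n\le1-1/m<1-1/n$, that is, $rd\le n-2$. The bound $r\ge2$ is (2.1.b).

Let $r=n-2$. Then $d=1$, and the displayed inequality gives $1\le m-k\le 2m/n<2$. So $k=m-1$ and $m\ge n/2$. Now (2.1.c) gives the splitting type, together with $m-1\le p=n-4$. Thus $n/2\le m\le n-3$, which forces $n\ge6$ and $m\ge3$. ∎

**Corollary 2.3.** *$T_X$ is stable if $r\ge n-1$, if $n=4$, or if $r=n-2$ and $n\le5$.*

It remains to treat $r=n-2$ with $n\ge6$. The condition of [PW] is the following.

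> **(ES)** For each $i$ with $1\le i\le r-1$, some $i$ smooth members of $|H|$ intersect in a smooth variety of dimension $n-i$.

We need only $i=n-3$. By a later theorem of Mella [Me], the condition is in fact automatic for $r=n-2$.

**Lemma 2.4.** *If $r=n-2\geq 2$ and (ES) holds, then $|H|$ has no base points.*

**Proof.** Let $Y$ be a smooth threefold cut out by $n-3$ members of $|H|$. By adjunction and Lefschetz, $-K_Y=H|_Y$ generates $\operatorname{Pic}Y$. So this bundle is globally generated by (0.2). Kodaira vanishing gives $H^i(X,jH)=0$ for $0<i<n$ and all $j$. The Koszul complex then shows that $H^0(X,H)\to H^0(Y,H|_Y)$ is onto. As any base point of $|H|$ lies on $Y$, there is none. ∎

For general $f\in M$, let $T_f^+=\mathcal O(2)\oplus\mathcal O(1)^p$ be the positive part of $f^*T_X$. Derivatives at $\infty$ are taken in the coordinate $1/z$. The next lemma is well known when $H$ is very ample, and its proof needs less.

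**Lemma 2.5.** *Assume that $d=1$ and that $|H|$ has no base points. For general $x$, the map $f\mapsto[f'(\infty)]$ embeds $K_x$ into $\mathbf P(T_{X,x})$. For general $f\in M_x$, the tangent space of $\hat K_x$ at $f'(\infty)$ is the fibre of $T^+_f$ at $\infty$.*

**Proof.** The morphism $\varphi:X\to\mathbf P^N$ given by $|H|$ is finite, so it embeds an analytic neighbourhood of the general point $x$. For $f\in M_x$, the map $\varphi\circ f$ is an isomorphism onto a line. Hence $f'(\infty)\ne0$. This vector determines the line, and so determines $f$ up to reparametrization. Thus our map is an injective morphism on $K_x$.

The differential of $f\mapsto f'(\infty)$ sends $\sigma\in H^0(f^*T_X(-\infty))$ to $\sigma'(\infty)$. Suppose that $\sigma'(\infty)\in\mathbf Cf'(\infty)$. Then the image of $\sigma$ in the normal bundle $\mathcal O(1)^{N-1}$ of the line vanishes twice at $\infty$, so it is zero. Since $d\varphi$ is injective near $x$, the section $\sigma$ is tangent to the curve, and represents the zero tangent vector of $K_x$. So the map is also an immersion.

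For general $f$, the vectors $\sigma'(\infty)$ fill exactly the fibre of $T^+_f$, by (0.1.a). ∎

The following theorem completes the proof of Theorem 3.

**Theorem 2.6.** *If $r=n-2$ and (ES) holds, then $T_X$ is stable.*

**Proof.** Suppose not. By (2.2) we have $n\ge 6$, $d=1$, $m\ge3$ and $\mu(\mathcal F)=1-1/m$. By (2.4) and (2.5), for general $x$ we may regard $K_x$ as a smooth subvariety of $\mathbf P(T_{X,x})$.

For general $f$, the subbundle $\mathcal O(1)^{m-1}\subset f^*\mathcal F$ lies in $T_f^+$, and $f'(\infty)$ does not lie in $\mathcal F$ by (2.1.c). So (1.2) applies to $K_x$, with $W$ the fibre of $\mathcal F$ at $x$.

As $x$ varies, the linear spans of $W\cup\hat K_x$ define a saturated subsheaf $\mathcal D$ with $\mathcal F\subsetneq\mathcal D\subset T_X$. Take $f$ general, so that $\mathcal F$ and $\mathcal D$ are subbundles along it. As $M$ is invariant under $\operatorname{Aut}\mathbf P^1$, any general point of $\mathbf P^1$ may play the role of $\infty$. So by (1.2) we have $f^*\mathcal D=f^*\mathcal F+T_f^+$ at such a point. This gives a generically surjective map
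$$\mathcal O(2)\oplus\mathcal O(1)^p\longrightarrow f^*(\mathcal D/\mathcal F),$$
which is nonzero on $\mathcal O(2)$ by (2.1.c). Every summand of the target therefore has degree $\ge1$, and one has degree $\ge2$. Since $d=1$, we obtain
$$\mu(\mathcal D/\mathcal F)>1>\mu(\mathcal F),$$
contradicting (3). ∎

## References.

[AD] Araujo, C., Druel, S.: On Fano foliations. Adv. Math. 238, 70–118 (2013)

[ADK] Araujo, C., Druel, S., Kovács, S.: Cohomological characterizations of projective spaces and hyperquadrics. Invent. Math. 174, 233–253 (2008)

[Fi] Figueredo, J. P.: Del Pezzo foliations with log canonical singularities. arXiv:1909.03401

[Hw1] Hwang, J.-M.: Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1. Math. Ann. 312, 599–606 (1998)

[Hw2] Hwang, J.-M.: Geometry of minimal rational curves on Fano manifolds. ICTP Lect. Notes 6, 335–393 (2001)

[HM] Hwang, J.-M., Mok, N.: Varieties of minimal rational tangents on uniruled projective manifolds. In: Several Complex Variables, MSRI Publ. 37, 351–389 (1999)

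[Is] Iskovskikh, V. A.: Fano 3-folds I. Math. USSR Izv. 11, 485–527 (1977)

[IP] Iskovskikh, V. A., Prokhorov, Yu. G.: Fano varieties. Encyclopaedia Math. Sci. 47, Springer 1999

[Ka] Kanemitsu, A.: Fano manifolds and stability of tangent bundles. J. reine angew. Math. 774, 163–183 (2021)

[Ko] Kollár, J.: Rational curves on algebraic varieties. Springer 1996

[Mr] Maruyama, M.: The theorem of Grauert–Mülich–Spindler. Math. Ann. 255, 317–333 (1981)

[Me] Mella, M.: Existence of good divisors on Mukai varieties. J. Algebraic Geom. 8, 197–206 (1999)

[Mi] Miyaoka, Y.: Deformations of a morphism along a foliation and applications. Proc. Sympos. Pure Math. 46, Part 1, 245–268 (1987)

[PW] Peternell, T., Wiśniewski, J. A.: On stability of tangent bundles of Fano manifolds with $b_2=1$. J. Algebraic Geom. 4, 363–384 (1995)

[Re] Reid, M.: Bogomolov's theorem $c_1^2\le4c_2$. In: Intl. Symp. on Algebraic Geometry, Kyoto 1977, 623–642, Kinokuniya

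[Sh] Shokurov, V. V.: Smoothness of the general anticanonical divisor on a Fano 3-fold. Math. USSR Izv. 14, 395–405 (1980)

[Za] Zak, F. L.: Tangents and secants of algebraic varieties. Transl. Math. Monogr. 127, AMS 1993
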